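\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\bt}{{\mathbf t}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\nvert}{\operatorname{vert}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Domino tilings, tokens and the regularity \\
of boxes in dimensions $4$ and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cD$ be a box of dimension at least $3$, with even volume and all
sides at least $2$. Klivans and Saldanha proved that, unless
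$\cD = [0,2]^3$, the twist decides whether two domino tilings of
$\cD \times [0,N]$ become flip connected when vertical floors are added.
In this paper we give a short, self-contained proof of their theorem,
with no computer verification and no appeal to the theory in
dimensions $2$ and $3$.

We read a tiling as a motion of tokens on the graph of $\cD$.
Three identities, each obtained by moving two tokens in two ways,
lead to the conclusion that the group of motions has order at most $2$.
For $[0,2]^3$, a winding number shows that the group is infinite.
\end{abstract}

\section{Introduction}

\footnotetext{2020 {\em Mathematics Subject Classification}.
Primary 05B45; Secondary 52C22, 05C70, 20F36.
{\em Keywords and phrases.} Dominoes, flips, twist, graph braid groups.}

Two unit cubes of the standard grid in $\RR^n$ with a common facet form
a {\em domino}. A {\em flip} changes a domino tiling by retiling a
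$2 \times 2 \times 1 \times \cdots \times 1$ block filled by two
dominoes. We write $\bt_0 \approx \bt_1$ if flips lead from $\bt_0$ to
$\bt_1$. The behavior of this relation depends on the dimension:

\begin{itemize}
\item For $n = 2$, the tilings of a quadriculated disk form a single
class \cite{Th}. For planar regions with holes, the classes are described
by the flux \cite{STCR}.
\item For $n = 3$, tilings of a box have an integer invariant, the twist.
Over a rectangle of even area with both sides at least $3$, it is the
only invariant once extra floors are allowed \cite{Sal}. The same holds
over many Hamiltonian disks \cite{Mar}.
\item For $n \ge 4$, Klivans and Saldanha \cite{KS} defined a twist
$\Tw(\bt) \in \ZZ/(2)$ and found the boxes over which it is, in the same
sense, the only invariant.
\end{itemize}

Our subject is the last of these results. Given a box
$\cD \subset \RR^{n-1}$, put $\cR_N = \cD \times [0,N]$ and call the last
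direction {\em vertical}. Let $\ast$ denote the stacking of tilings and,
for even $M$, let $\bt_{\nvert,M}$ be the tiling of $\cR_M$ by vertical
dominoes. To {\em pad} $\bt$ is to replace it by
$\bt \ast \bt_{\nvert,M}$. We write $\bt_0 \sim \bt_1$ if suitable
paddings of $\bt_0$ and $\bt_1$ are joined by flips. The box $\cD$ is
{\em regular} if, for every $N$, any two tilings of $\cR_N$ with the same
twist satisfy $\bt_0 \sim \bt_1$.

\begin{theo}[Klivans and Saldanha \cite{KS}]
\label{theo:main}
Let $\cD = [0,L_1] \times \cdots \times [0,L_{n-1}]$, where $n \ge 4$ and
$L_1 \ge \cdots \ge L_{n-1} \ge 2$ are integers with even product.
Then $\cD$ is regular if and only if $\cD \ne [0,2]^3$.
\end{theo}

Regularity can also be phrased in terms of the {\em domino group}
$G_{\cD}$, formed by the $\sim$-classes under $\ast$. We obtain that form
of the theorem as well; see Remark~\ref{remark:group}.

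The proof in \cite{KS}, the only one known to us, has three substantial
inputs. The first is the planar theorem of \cite{STCR}. The second is the
regularity of rectangles \cite{Sal}, whose proof begins by checking the
rectangles with sides from $3$ to $6$. The third is a computer
verification that $99280$ particular tilings are flip connected.
Separate arguments then handle the boxes $[0,2]^2 \times [0,L]$, the other
boxes with $n = 4$, and the case $n > 4$. The proof below needs none of
these inputs and treats all regular boxes together.

Section~\ref{section:twist} recalls the twist.
Section~\ref{section:tokens} translates tilings into motions of tokens;
closed motions form a group $\Gamma$. In Section~\ref{section:path} we
obtain generators for $\Gamma$ from a Hamiltonian path.
Section~\ref{section:cube} shows that $\Gamma$ is infinite for $[0,2]^3$,
and Section~\ref{section:boxes} that $|\Gamma| \le 2$ for the other boxes.

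\smallskip

Several ideas come from earlier work. Plugs, the description of $\sim$ as
homotopy, and the use of a Hamiltonian path to obtain generators are due
to Saldanha \cite{Sal}; our {\em charge} is, up to sign, the middle
coordinate of his flux. Section~\ref{section:twist} and the view of a box
as a folded rectangle come from \cite{KS}. The work closest to
Sections~\ref{section:path} and~\ref{section:boxes} is that of de Marreiros
\cite{Mar} on planar disks. He proves an analogue of
Lemma~\ref{lemma:charge}, and exploits interlaced chords of a Hamiltonian
cycle and the connectivity of the complement of a domino. His argument
uses planar flip connectivity and the regularity of the $3 \times 4$
rectangle. Our encoding by tokens is the particle--hole transformation
familiar from planar dimer models, and $\Gamma$ is a quotient of the
fundamental group of one of Abrams' discretized configuration spaces
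\cite{Ab}. Section~\ref{section:cube} adapts a classical braid invariant,
the winding number of the discriminant. A similar alternative between
$\ZZ$ and $\ZZ/(2)$ appears in the homology of graph braid groups
\cite{KP,HKRS}. No result from these papers is assumed in the proof of
Theorem~\ref{theo:main}.

\section{Twist}
\label{section:twist}

From now on $\cD$ is a box as in Theorem~\ref{theo:main}. Identify the
unit cubes of $\cR_N$ with points $x \in \ZZ^n$, colored black and white
as on a checkerboard, and dominoes with edges between adjacent points.
Give an edge at $x$ parallel to the $k$-th axis the sign
$(-1)^{x_1 + \cdots + x_{k-1}}$. Once the cubes of each color are
numbered, a tiling $\bt$ defines a permutation $\sigma_\bt$, and its
{\em twist} is given by
\[ (-1)^{\Tw(\bt)} = \sign(\sigma_\bt) \prod_{d \in \bt} \sign(d). \]
The difference between the twists of two tilings of $\cR_N$ does not
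depend on the numbering, and is unchanged if both are padded by the same
amount.

A $2 \times 2 \times 2 \times 1 \times \cdots \times 1$ block with two
opposite cubes removed is a $6$-cycle. A {\em trit} replaces three
alternate edges of such a cycle by the other three.

\begin{lemma}
\label{lemma:twist}
Flips preserve the twist and trits change it. In particular, tilings of
$\cR_N$ with different twists are not $\sim$-equivalent.
\end{lemma}

\begin{proof}
In a square with directions $k < l$, the two edges in direction $k$ have
equal signs and the other two have opposite signs. The product of signs
around a square is thus $-1$. The $6$-cycle of a trit is the sum modulo
$2$ of three squares, so the product around it is also $-1$. Finally, a
flip multiplies $\sigma_\bt$ by a transposition and a trit multiplies it
by a $3$-cycle.
\end{proof}

\section{Plugs, floors and tokens}
\label{section:tokens}

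Let $\cG$ be the adjacency graph of the unit cubes of $\cD$. Its vertex
set $V$ has $b$ black and $b$ white elements, where $b \ge 4$.
A {\em state} is any subset $S \subset V$ of size $b$. We picture
identical {\em tokens} on $S$ and {\em holes} on the other vertices.
A {\em hop} $(u \to v)$ changes a state by moving a token at $u$ to an
adjacent hole at $v$. A {\em walk} is a sequence of hops, performed from
left to right, from a given initial state.

\begin{lemma}
\label{lemma:connected}
On a finite connected graph, hops can take any set of tokens to any other
set of the same size.
\end{lemma}

\begin{proof}
Let $v$ be a leaf of a spanning tree. If $v$ needs a token, bring the
nearest token to it; if it needs a hole, bring the nearest hole.
Then delete $v$ and use induction.
\end{proof}

\begin{defin}
Two walks are {\em homotopic} if they are related by a sequence of the
following moves:
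\begin{itemize}
\item[(H1)] insert or delete $(u \to v)(v \to u)$;
\item[(H2)] interchange two consecutive hops along disjoint edges;
\item[(H3)] replace $(v_1 \to v_2)(v_3 \to v_4)$ by
$(v_1 \to v_4)(v_3 \to v_2)$, where $v_1v_2v_3v_4$ is a $4$-cycle of $\cG$.
\end{itemize}
We denote by $\Gamma$ the group of homotopy classes of closed walks at a
base state, and by $e$ its identity.
\end{defin}

By Lemma~\ref{lemma:connected} the base state is immaterial, and there
are exactly $|\Gamma|$ homotopy classes of walks between any two states.

We now associate a walk to a tiling of $\cR_N$. Write $(v,k)$ for the cube
$v \times [k-1,k]$, which lies on {\em floor} $k$. The horizontal dominoes
on floor $k$ form a matching $\mu_k$ of $\cG$, covering a set
$U_k \subseteq V$. The {\em plug} $p_k \subseteq V$ is the set of $v$ such
that $(v,k)$ and $(v,k+1)$ form a domino. Matchings $\mu_k$ and sets $p_k$
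describe a tiling if and only if $p_0 = p_N = \emptyset$ and
$V = p_{k-1} \sqcup U_k \sqcup p_k$ for $1 \le k \le N$.

Let $V_k$ be the set of black vertices if $k$ is even and the set of white
vertices if $k$ is odd. In terms of the symmetric differences
$S_k = p_k \triangle V_k$, these conditions read
\[ S_0 = V_0, \quad S_N = V_N, \qquad
S_{k-1} \cap U_k = V_{k-1} \cap U_k, \quad
S_k = S_{k-1} \triangle U_k. \]
Thus horizontal dominoes are hops: {\em a tiling of $\cR_N$ is the same as
a passage from the state $V_0$ to the state $V_N$ in $N$ rounds, where
round $k$ is a set of disjoint hops from vertices in $V_{k-1}$ to vertices
in $V_k$.} Padding appends empty rounds. Listing the hops floor by floor
gives the {\em walk of the tiling}, well defined up to (H2).

\begin{lemma}
\label{lemma:dictionary}
For $\varepsilon \in \{0,1\}$, this construction gives a bijection between
$\sim$-classes of tilings of height $N \equiv \varepsilon \pmod 2$ and
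homotopy classes of walks from $V_0$ to $V_\varepsilon$. In particular,
there are $|\Gamma|$ classes of tilings for each parity of the height.
\end{lemma}

\begin{proof}
Up to (H2), a flip within a floor is a move (H3), and a flip across two
floors is a move (H1). So the map is well defined.

A {\em timing} of a walk from $V_0$ to $V_\varepsilon$ assigns floors
$1 \le k_1 \le \cdots \le k_r$ to its hops, with $k_i$ odd exactly when
the $i$-th hop starts at a black vertex. Successive hops which start on
the same color are necessarily disjoint. A timing therefore defines a
tiling, up to padding, and the map is surjective.

We claim that all timings of a walk give equivalent tilings. Suppose that
$(u \to v)$ is on floor $k \le N-2$ and that no other hop on floors $k$,
$k+1$, $k+2$ touches $u$ or $v$. Then two vertical dominoes stand on this
horizontal domino, and two flips {\em raise} it to floor $k+2$. Given two
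timings, choose a third, strictly increasing, which starts above all the
floors they use. After padding, either of the two can be turned into the
third: raise the last hop to its new floor, then the one before it, and so
on. This proves the claim.

To prove injectivity, consider one of the three moves. By the claim we may
choose the timing, and we keep all other hops far from the two hops
involved. For (H1), put the two on consecutive floors; a flip deletes
them. For (H3), put them on the same floor; the move is a flip. For (H2),
put them on the same floor if they start on the same color, so that both
orders give the same tiling. Otherwise put them on floors $k$ and $k+1$,
and raise the first to floor $k+2$.
\end{proof}

\begin{lemma}
\label{lemma:both}
For all large $N$, both twists occur among the tilings of $\cR_N$.
\end{lemma}

\begin{proof}
Take a $4$-cycle $v_1v_2v_3v_4$ and a state with a token at $v_1$ and
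holes at $v_2, v_3, v_4$. By Lemma~\ref{lemma:connected}, for either
$\varepsilon$ some walk from $V_0$ to $V_\varepsilon$ visits this state and
continues with $(v_1 \to v_2)(v_2 \to v_3)$. Time it so that these two
hops are alone on floors $k$ and $k+1$. Then
$v_4 \in V_k \smallsetminus S_k \subseteq p_k$. The two hops and the
vertical domino formed by $(v_4,k)$ and $(v_4,k+1)$ admit a trit.
\end{proof}

\section{A Hamiltonian path and generators of $\Gamma$}
\label{section:path}

Number the vertices of $\cG$ as $1, \ldots, 2b$ along the usual
back-and-forth path. That is, number $[0,L_1]$ in order and, each time a
coordinate is added, go through the new layers one after another, using
the previous order forwards and backwards alternately.

If $f$ is the last vertex of a layer, the edges to the next layer are
$\{f,f+1\}$, $\{f-1,f+2\}$, and so on. By induction, every edge of $\cG$
has the form $\{f-t,f+1+t\}$, and if $t \ge 1$ then $\{f-t+1,f+t\}$ is
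also an edge. We call $f$ the {\em center} and $t$ the {\em radius} of
$\{f-t,f+1+t\}$. The edges with center $f$ thus have radii
$0, 1, \ldots, T_f$ for some $T_f$.

Write states as words of length $2b$, with $1$ for a token and $0$ for a
hole, and take $1^b0^b$ as the base state. A {\em slide} is a hop of radius
$0$. From any state $S$, leftward slides $01 \mapsto 10$ give a walk
$\gamma_S$ to the base state. Its homotopy class is independent of the
choices made. Indeed, two different first slides are disjoint and commute,
so the assertion follows by induction on $\sum_{i \in S} i$.

The {\em value} of a walk $w$ from $S$ to $S'$ is the class of
$\gamma_S^{-1} \, w \, \gamma_{S'}$ in $\Gamma$. Values are multiplicative
and invariant under homotopy. The values of hops generate $\Gamma$,
reversing a hop inverts its value, and slides have value $e$.

The {\em charge} of a hop along $\{i,j\}$ is the integer
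\[ h = \tfrac12 \bigl( \#\text{tokens} - \#\text{holes} \bigr), \]
counted over the vertices numbered strictly between $i$ and $j$.
Notice that $|h|$ is at most the radius.

\begin{lemma}
\label{lemma:charge}
Every hop of charge $0$ has value $e$. If $|h| < T_f$, then all rightward
hops with center $f$ and charge $h$ have the same value, which we denote
by $x_f(h)$.
\end{lemma}

\begin{proof}
For words $A, B, C$, let $[A,B,C]$ be the value of the hop
$A1B0C \mapsto A0B1C$. Slides inside $A$, $B$ or $C$ commute with this
hop, so permuting the letters of one of the three words does not change
the value.

Take two edges with center $f$ and radii $t$ and $t-1$, and a state
$A\,10\,B\,10\,C$ whose four displayed letters are at their endpoints.
Two slides lead to $A\,01\,B\,01\,C$. By (H3), they can be replaced by a
rightward hop along the outer edge and a leftward hop along the inner
edge, performed in either order. In both orders the total value is $e$.
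This gives the first and last equalities in
\begin{equation}
\label{eq:nested}
[A0,B,1C] = [A,0B1,C] = [A,1B0,C] = [A1,B,0C].
\end{equation}

If a rightward hop has radius $t > |h|$, its middle word contains both
letters. By \eqref{eq:nested}, it has the value of a hop of radius $t-1$
with the same center and charge. We may thus assume that the radius is
$|h|$. If $h = 0$, the hop is now a slide. If $|h| < T_f$, apply
\eqref{eq:nested} with $t = |h|+1$. Its extreme terms show that a token can
be transferred between the left and right words without changing the
value. Such transfers and permutations relate any two rightward hops with
center $f$, radius $|h|$ and charge $h$.
\end{proof}

\section{Irregularity of $\cD = [0,2]^3$}
\label{section:cube}

\begin{lemma}
\label{lemma:cube}
If $\cD = [0,2]^3$ then $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
Draw $\cG$ in $\CC$ as two concentric parallel squares with corresponding
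corners joined by segments. Its $4$-cycles are the outer square and the
boundaries of the five bounded faces, all of them convex. Choose points
$c_1, \ldots, c_5$, one inside each bounded face. For tokens at distinct
points $s_1, \ldots, s_4$ of the drawing, set
\[ \Phi = \prod_{i < j} (s_i - s_j)^2 \Big/ \prod_{i,k} (s_i - c_k)
\;\in\; \CC \smallsetminus \{0\}. \]
This is symmetric in the $s_i$. Let $\theta(w)$ be the change in
$\arg(\Phi)/2\pi$ when a walk $w$ is performed continuously. It is
unchanged by (H1), and also by (H2), since tokens on disjoint edges can
move independently without meeting.

For (H3), we must check that $\theta$ vanishes on the closed walk
\[ (v_1 \to v_2)(v_3 \to v_4)(v_2 \to v_3)(v_4 \to v_1). \]
Here two tokens trade places and together travel once around a convex
quadrilateral, say counterclockwise. Their difference makes half a turn,
so its square contributes $1$ to $\theta$. Each resting token inside the
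quadrilateral contributes $2$, each $c_k$ inside contributes $-1$, and
points outside contribute $0$. For a bounded face the total is $1 - 1 = 0$.
For the outer square, which surrounds both resting tokens, it is
$1 + 2 \cdot 2 - 5 = 0$.

Hence $\theta$ defines a homomorphism $\Gamma \to \ZZ$. It takes the value
$-1$ when one token goes counterclockwise around a bounded face while the
other three rest off that face.
\end{proof}

\section{Regularity of the other boxes}
\label{section:boxes}

Assume now that $\cD \ne [0,2]^3$. We divide $V$ into {\em rows} of
$L \ge 3$ vertices. If $L_1 \ge 3$, a row is obtained by varying the first
coordinate, and $L = L_1$. Otherwise all sides equal $2$ and $n \ge 5$; a
row is then obtained by varying the first two coordinates, and $L = 4$.
In both cases at least two coordinates remain. So there are at least four
rows, and $b \ge 2L$.

The Hamiltonian path runs through the rows forwards and backwards
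alternately. Call $f$ a {\em turn} if $f$ is a multiple of $L$ with
$0 < f < 2b$. At a turn we have $T_f \ge L-1$, so that
Lemma~\ref{lemma:charge} applies for $|h| \le L-2$. The path, together with
the edges of radius at most $L-1$ centered at turns, forms a spanning
rectangular {\em grid} with $L$ columns. Since an edge of $\cG$ changes
only one coordinate, its endpoints lie in the same row or in the same
column of the grid.

\begin{example}
\label{example:322}
For $\cD = [0,3] \times [0,2]^2$ the grid is
\[ \begin{array}{ccc}
1 & 2 & 3 \\ 6 & 5 & 4 \\ 7 & 8 & 9 \\ 12 & 11 & 10
\end{array} \]
and the turns are $3$, $6$ and $9$. The remaining three edges of $\cG$ join
the first row to the last. They have center $6$ and radii $3$, $4$ and $5$.
\end{example}

Below we specify a state only on an interval of vertices. A word on an
interval extends to a state whenever it has at most $2L$ ones and at most
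$2L$ zeros, because $b \ge 2L$.

\begin{lemma}
\label{lemma:cross}
If $f$ and $g$ are turns with $|f-g| = L$, then $x_f(h) = x_g(1)^{-h}$ for
$|h| \le L-2$.
\end{lemma}

\begin{proof}
First let $g = f+L$. For $-(L-2) < h \le L-2$, take a state containing
\[ \overset{f-L+1}{1} \quad B \quad \overset{g-1}{1} \quad
\overset{g}{0} \quad \overset{g+1}{1} \quad \overset{g+2}{0}, \]
where positions are written above the letters, and $B$ has $L-2+h$ ones
and $L-1-h$ zeros. The whole word has $L+1+h$ ones and $L+1-h$ zeros, so
such a state exists. Consider the hop $(f-L+1 \to g)$, with center $f$,
and the hop $(g-1 \to g+2)$, with center $g$. Performed in this order,
they have charges $h$ and $1$. In the opposite order, the hop with center
$g$ has charge $0$ and the hop with center $f$ has charge $h-1$. By (H2),
\[ x_f(h) \, x_g(1) = x_f(h-1). \]

If $g = f-L$, reflect the word and the two hops by $i \mapsto 2f+1-i$.
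The hops now go leftward, so that
$x_f(h)^{-1} x_g(1)^{-1} = x_f(h-1)^{-1}$. Since $x_f(0) = e$, either
recursion gives the stated formula.
\end{proof}

\begin{lemma}
\label{lemma:cyclic}
The group $\Gamma$ is generated by $z = x_L(1)$.
\end{lemma}

\begin{proof}
Call an edge {\em tame} if all hops along it have values in
$\langle z \rangle$. Edges of the path are tame. By
Lemma~\ref{lemma:cross}, $x_f(1) = z^{\pm 1}$ at every turn $f$, and hence
all edges of radius at most $L-2$ centered at turns are tame. For the
other edges we use the following criterion:
\begin{quote}
\em An edge $\{i,j\}$ is tame if the tame edges disjoint from it connect
$V \smallsetminus \{i,j\}$.
\end{quote}
Indeed, consider a state in which $(i \to j)$ is possible. There are $b-1$
other tokens and $b-1$ other holes. By Lemma~\ref{lemma:connected}, some
sequence $w$ of hops along tame edges disjoint from $\{i,j\}$ rearranges
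them so that $(i \to j)$ has charge $0$. By (H2), the walks
$(i \to j)\,w$ and $w\,(i \to j)$ are homotopic. Both copies of $w$ have
values in $\langle z \rangle$, and the last hop of the second walk has
value $e$. So the given hop has its value in $\langle z \rangle$.

Apply the criterion first to the edge $\{f-L+1,f+L\}$ of radius $L-1$ at a
turn $f$. Deleting its endpoints cuts the path into a left, a middle and a
right piece. If the left piece is nonempty, the tame edge of radius $1$ at
the turn $f-L$ joins it to the middle piece. The turn $f+L$ does the same
for the right piece. Thus the whole grid is tame.

Finally, a rectangular grid with both sides at least $3$ stays connected
when two vertices of one row, or of one column, are deleted. Indeed, some
row and some column remain intact, and every remaining vertex lies in an
intact row or column. So the criterion applies to every edge of $\cG$.
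\end{proof}

\begin{lemma}
\label{lemma:two}
We have $z^2 = e$.
\end{lemma}

\begin{proof}
Let $f = L_1 \cdots L_{n-2}$ be the last vertex of the first layer of
$\cD$. It is a turn with $2L \le f \le b$ and $T_f = f-1 \ge L+1$.
The vertices
\[ v_1 = f-L-1, \quad v_2 = f-L+2, \quad v_3 = f+L-1, \quad v_4 = f+L+2 \]
form a $4$-cycle (the middle column in Example~\ref{example:322}).
Indeed, $v_1v_2$ and $v_3v_4$ are the edges of radius $1$ at the turns
$f-L$ and $f+L$, while $v_2v_3$ and $v_1v_4$ have center $f$ and radii
$L-2$ and $L+1$. Take a state containing
\[ \overset{v_1}{1} \quad 11 \quad \overset{v_2}{0} \quad (10)^{L-2} \quad
\overset{v_3}{1} \quad 01 \quad \overset{v_4}{0}. \]
It exists because this word has $L+3 \le 2L$ ones and $L+1$ zeros. In each
of the walks $(v_1 \to v_2)(v_3 \to v_4)$ and $(v_1 \to v_4)(v_3 \to v_2)$,
the first hop has charge $1$ and the second has charge $0$. So (H3) gives
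$x_{f-L}(1) = x_f(1)$. On the other hand, Lemma~\ref{lemma:cross} gives
$x_{f-L}(1) = x_f(1)^{-1}$. Since $x_f(1) = z^{\pm 1}$, we get $z^2 = e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\cD = [0,2]^3$. By Lemmas~\ref{lemma:dictionary} and~\ref{lemma:cube},
there exist three pairwise inequivalent tilings of even height. Pad them to
a common height. Two of them have the same twist, so $\cD$ is not regular.

For any other box, Lemmas~\ref{lemma:cyclic} and~\ref{lemma:two} give
$|\Gamma| \le 2$. By Lemma~\ref{lemma:dictionary}, there are at most two
classes of tilings for each parity of the height. Let $\bt_0$ and $\bt_1$
be tilings of $\cR_N$ with the same twist. After padding we may assume that
$N$ is large, and Lemma~\ref{lemma:both} provides a tiling $\bt_2$ of
$\cR_N$ with the other twist. By Lemma~\ref{lemma:twist}, neither $\bt_0$
nor $\bt_1$ is equivalent to $\bt_2$. Therefore $\bt_0 \sim \bt_1$.
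\end{proof}

\begin{remark}
\label{remark:group}
The proof shows that $G_{\cD}$ is infinite for $\cD = [0,2]^3$. For the
other boxes it has exactly four elements, and the classes of even height
form a subgroup of order $2$. As one side of $\cD$ is even, $\cR_1$ has a
tiling $\bt$, and one flip for each of its dominoes takes $\bt \ast \bt$ to
$\bt_{\nvert,2}$. This gives a second element of order $2$, so that
$G_{\cD} \simeq \ZZ/(2) \oplus \ZZ/(2)$.
\end{remark}

\begin{remark}
The proofs of Lemmas~\ref{lemma:dictionary}, \ref{lemma:charge},
\ref{lemma:cross} and~\ref{lemma:cyclic} also apply to a rectangle
$[0,L] \times [0,M]$ with $L \ge 3$ and even $M \ge 4$. They show that the
classes of tilings of even height form a cyclic group. The integer twist
maps this group onto $\ZZ$ \cite[Lemma~6.2]{Sal}, and is therefore an
isomorphism. We thus recover the regularity of these rectangles, first
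proved in \cite{Sal}, without checking small cases.
\end{remark}

\end{document}
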